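\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[A sliding proof of connectedness of drops]{A sliding proof of connectedness of drops in convex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q10 (35D40)}
\keywords{Sliding method, Minkowski combination, Convex potential}

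\begin{document}

\begin{abstract}
We give a short proof of the theorem of De Philippis and Goldman that a drop of prescribed volume which minimises surface tension plus a convex potential has connected boundary. A sliding argument shows that either the drop is convex, or all smaller drops have larger energy per unit volume. In neither case can it split. The proof uses no second variation and no regularity theory. It also removes, in every dimension, the assumptions of strict convexity and uniform ellipticity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let \(d\ge2\). The free energy of a drop occupying a set of finite perimeter \(E\subset\R^d\) is
\[
\F(E)=P_\Phi(E)+\int_E g,\qquad P_\Phi(E)=\int_{\partial^*E}\Phi(\nu_E)\,d\HH^{d-1},
\]
where \(\nu_E\) is the outer normal to the reduced boundary \(\partial^*E\). Throughout the paper we assume that:
\begin{itemize}
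\item[-] the surface tension \(\Phi\) is convex and positively one-homogeneous, and it is positive and of class \(C^2\) on \(\R^d\setminus\{0\}\);
\item[-] the potential \(g:\R^d\to\R\) is convex and coercive, i.e.\ \(g(x)\to+\infty\) as \(|x|\to\infty\).
\end{itemize}
For \(V>0\) we study the problem
\begin{equation}\label{e:min}\tag{\(P_V\)}
I(V)=\min_{|E|=V}\F(E),
\end{equation}
along with the problem in which the volume is free,
\begin{equation}\label{e:minun}\tag{\(P\)}
\min_E\F(E).
\end{equation}

Almgren asked whether minimisers of \eqref{e:min} are convex, or at least connected. Under suitable assumptions on the data, convexity holds for small volumes by Figalli and Maggi \cite{FM}, and for large volumes by the method of Caselles and Chambolle \cite{CC}. In the plane, McCann \cite{McCann} showed that a minimiser is a finite union of convex sets with disjoint closures; see also \cite{Indrei}.

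Connectedness for all volumes is due to De Philippis and Goldman \cite[Theorem 1.1]{DPG}. They assume that \(\Phi\) is \(C^{3,\alpha}\) and uniformly elliptic, that \(g\) is \(C^{1,\alpha}\), and that \(g\) is strictly convex if \(d>2\). Their proof tests the stability inequality with the two-point function
\begin{equation}\label{e:S}
S(x)=\sup_{y\in\partial E}\langle\nu_E(x),y-x\rangle.
\end{equation}
Bagagiolo, De Philippis and Goldman \cite{BDG} recently extended this method to obtain uniqueness for \eqref{e:minun}, and for \eqref{e:min} with \(V\) large, when \(g\) is strictly convex.

\subsection{Main results}
Our purpose is to give a simpler proof of the connectedness theorem. It yields the following statement, which contains \cite[Theorem 1.1]{DPG}.\footnote{Positivity of \(\Phi\) is no restriction in the setting of \cite{DPG}. A uniformly elliptic \(\Phi\) becomes positive after adding a linear function, and this does not change \(\F\).}

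\begin{theorem}\label{thm:main}
Let \(E\) be a minimiser of \eqref{e:min}. Then \(E\) is bounded and indecomposable, and \(\partial E\) is connected.
\end{theorem}

As in \cite{DPG}, McCann's result then settles the planar case.

\begin{cor}
If \(d=2\), every minimiser of \eqref{e:min} is convex.
\end{cor}

A few more lines give the results of \cite{DPG,BDG} on \eqref{e:minun}, again under our weaker assumptions.

\begin{theorem}\label{thm:main2}
Problem \eqref{e:minun} has at most one minimiser of positive volume, and such a minimiser is convex.
\end{theorem}

\begin{remark}
We use global minimality in an essential way. The method of \cite{DPG} also applies to smooth stable critical points, about which we prove nothing. We do not settle the convexity question for \eqref{e:min} when \(d>2\).
\end{remark}

\subsection{Idea of proof and structure of the paper}
If \(I(v)/v>I(V)/V\) for all \(v<V\), then splitting a minimiser \(E\) of \eqref{e:min} costs energy, so \(E\) is indecomposable. Otherwise we show that \(E\) is convex.

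Write \(H\) for the anisotropic mean curvature. In this second case, the slopes of the chords of \(I\) provide numbers \(a<c\) such that \(H+g\le c\) on \(\partial E\) and, for each \(b\in(a,c)\), there are sets \(A\Subset B\) with
\[
H+g\le a\ \text{ on }\partial A,\qquad H+g\ge b\ \text{ on }\partial B,\qquad |B|<V.
\]
Since \(g\) is convex, the Minkowski combination \((1-t)A+t\co(E)\) satisfies \(H+g\le(1-t)a+tc\). It therefore cannot reach \(\partial B\) as long as this number is below \(b\). Comparing volumes and letting \(b\to c\) and \(t\to1\) gives \(|\co(E)|\le V\), so that \(E=\co(E)\).

All curvature inequalities are understood in the viscosity sense, so singular points need no attention. Besides basic properties of sets of finite perimeter, the only result we rely on is the theorem on sums of Crandall and Ishii. We thus dispense with the following steps of \cite{DPG}: partial regularity and the size of the singular set, regularity at contact points, the stability inequality, the computation of the Jacobi operator on \eqref{e:S}, the \(L^2\) curvature bound, the capacity argument, and the passage from viscosity to distributional inequalities. The case \(d=2\) needs no separate treatment.

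Several ingredients come from earlier work. The function \eqref{e:S} is formally the initial normal velocity of \((1-t)E+t\co(E)\), so our deformation is a finite version of the variation used in \cite{DPG}. Lemma \ref{lm:key} is a form, for sets, of the concavity maximum principle \cite{Korevaar,ALL,ILS}. Minkowski combinations were used by Alter and Caselles \cite{AC} to prove uniqueness of Cheeger sets. Leonardi and Saracco \cite{LS} imposed a lower volume bound in a planar prescribed curvature problem to exclude the empty set, as we do. Cavities are removed by the truncation argument of \cite{McCann} and \cite[Appendix B]{FM}. What we believe to be new is the dichotomy above and its proof in Proposition \ref{p:conv}.

Section \ref{sec:pre} contains standard facts on one-sided minimisers, and Section \ref{sec:proof} the proofs of the theorems. Appendix \ref{sec:ap} recalls a classical fact from topology.

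\section{Notation and preliminaries}\label{sec:pre}

\subsection{Sets of finite perimeter}
We refer to \cite{Maggi} for background. Competitors have finite volume and finite perimeter, and are identified up to null sets. We write \(\spt E\) for the closed set of points all of whose neighbourhoods meet \(E\) in positive measure, and \(\co(E)\) for the convex hull of \(\spt E\). As usual,
\[
\partial E=\spt E\cap\spt E^c,\qquad\text{where } E^c=\R^d\setminus E.
\]
The set \(E\) is \emph{indecomposable} if it has no partition into sets \(E_1,E_2\) of positive volume with \(P(E)=P(E_1)+P(E_2)\), where \(P\) is the Euclidean perimeter.\footnote{For the open representative of a minimiser used in \cite{DPG}, \(\partial E\) is the topological boundary and agrees with \(\partial^*E\) up to an \(\HH^{d-1}\)-null set. Indecomposability then implies that this open set is connected, see \cite{ACMM}.} For such a partition \(\HH^{d-1}(\partial^*E_1\cap\partial^*E_2)=0\), so \(P_\Phi\) is additive as well.

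We use three classical inequalities, the last with a constant \(\gamma=\gamma(d,\Phi)>0\):
\begin{gather}
P_\Phi(E\cup F)+P_\Phi(E\cap F)\le P_\Phi(E)+P_\Phi(F),\label{e:submod}\\
P_\Phi(E\cap C)\le P_\Phi(E)\quad\text{for \(C\) convex},\label{e:cut}\\
P_\Phi(E)\ge\gamma|E|^{(d-1)/d}.\label{e:iso}
\end{gather}
By \eqref{e:iso}, \(I(v)/v\to+\infty\) as \(v\to0\). For \(a\in\R\) we set
\[
\F_a(E)=\F(E)-a|E|.
\]
Since \(g\) is coercive, the direct method gives a minimiser of \(\F_a\) in every non-empty class of sets which is closed under \(L^1\) convergence and has bounded volumes.

\subsection{Properties of one-sided minimisers}
Let \(A\) and \(B\) have positive volume and finite energy. We call \(A\) an \emph{\(a\)-subsolution} if \(\F_a(A)\le\F_a(A')\) for all \(A'\subset A\) with \(|A\setminus A'|\) small enough. We call \(B\) a \emph{\(b\)-supersolution} if \(\F_b(B)\le\F_b(B')\) for all \(B'\supset B\) with \(|B'\setminus B|\) small enough.

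For example, consider the Wulff shape \(W_R=\{x:\langle x,\nu\rangle\le R\,\Phi(\nu)\ \forall\nu\}\). The divergence theorem for the field \(x/R\) gives \(P_\Phi(F)\ge d|F|/R\) for \(F\subset W_R\), with equality for \(F=W_R\). Hence \(W_R\) is a \(\kappa\)-subsolution with \(\kappa=d/R+\max_{W_R}g\).

The next lemma is standard; for (iii) and (iv) compare \cite{CaCo}. For \(\varphi\in C^2(\R^d)\) we write, where \(D\varphi\ne0\),
\[
H\varphi=\Div\big(D\Phi(D\varphi)\big)=\tr\big(D^2\Phi(D\varphi)D^2\varphi\big).
\]

\begin{lemma}\label{lm:basic}
Let \(A\) be an \(a\)-subsolution and \(B\) a \(b\)-supersolution. Let \(\varphi\in C^2(\R^d)\) and \(D\varphi(x)\neq0\).
\begin{itemize}
\item[(i)] \(A\) is bounded.
\item[(ii)] If \(A\subset B\) and \(a<b\), then \(\spt A\cap\spt B^c=\emptyset\).
\item[(iii)] If \(\varphi|_{\spt A}\) has a local maximum at \(x\), then \(H\varphi(x)+g(x)\le a\).
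\item[(iv)] If \(\varphi|_{\spt B^c}\) has a local minimum at \(x\), then \(H\varphi(x)+g(x)\ge b\).
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let \(C=\{g\le\sigma\}\) with \(\sigma>a\) large. By \eqref{e:cut},
\[
0\ge\F_a(A)-\F_a(A\cap C)\ge(\sigma-a)|A\setminus C|.
\]

(ii) The volume of \(G=(A+h)\setminus B\) tends to zero as \(h\to0\). For small \(h\) we may thus compare \(B\) with \(B\cup G\), and \(A\) with \(A\setminus(G-h)\). Together with \eqref{e:submod} for \(A+h\) and \(B\), this gives
\begin{align*}
\int_G(b-g)&\le P_\Phi(B\cup G)-P_\Phi(B)\\
&\le P_\Phi(A+h)-P_\Phi\big((A+h)\setminus G\big)\le\int_G\big(a-g(\cdot-h)\big).
\end{align*}
Since \(a<b\), \(A\) is bounded and \(g\) is continuous, there is \(r>0\) such that \(|G|=0\) whenever \(|h|<r\). By Fubini's theorem, every ball \(U\) of diameter \(r\) then satisfies
\[
|U\cap A|\,|U\setminus B|\le\int_{\{|h|<r\}}|(A+h)\setminus B|\,dh=0,
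\]
which proves (ii).

(iii) Subtracting \(\varphi(x)+|\cdot-x|^4\), we may assume that the maximum is strict and equal to zero. Suppose that the claim fails. Then \(D\varphi\ne0\) and \(H\varphi>a-g\) in a small ball \(U\) centred at \(x\). In \(U\) the \(C^1\) field \(Z=D\Phi(D\varphi)\) satisfies \(\langle Z,\nu\rangle\le\Phi(\nu)\) for all \(\nu\), with equality for \(\nu=n:=D\varphi/|D\varphi|\).

The set \(G=A\cap U\cap\{\varphi>-\eps\}\) has positive volume and shrinks to \(x\) as \(\eps\downarrow0\). For almost every small \(\eps\), \(\partial^*G\) consists of a part \(\Gamma\subset\partial^*A\), where \(\nu_G=\nu_A\), and a part \(\Gamma'\) of the level set of \(\varphi\), where \(\nu_G=-n\). Therefore
\begin{align*}
P_\Phi(A)-P_\Phi(A\setminus G)&=\int_\Gamma\Phi(\nu_A)-\int_{\Gamma'}\Phi(n)\\
&\ge\int_{\partial^*G}\langle Z,\nu_G\rangle=\int_GH\varphi>\int_G(a-g).
\end{align*}
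This says that \(\F_a(A\setminus G)<\F_a(A)\), a contradiction.

(iv) Make the minimum strict and equal to zero, suppose that \(H\varphi<b-g\) in \(U\), and take \(G=B^c\cap U\cap\{\varphi<\eps\}\). Now \(\nu_G=-\nu_B\) on \(\Gamma\subset\partial^*B\) and \(\nu_G=n\) on \(\Gamma'\), so
\[
P_\Phi(B\cup G)-P_\Phi(B)=\int_{\Gamma'}\Phi(n)-\int_\Gamma\Phi(\nu_B)\le\int_GH\varphi<\int_G(b-g).
\]
Thus \(\F_b(B\cup G)<\F_b(B)\), again a contradiction.
\end{proof}

\subsection{The theorem on sums}
We need the second order condition for a minimum over a product of closed sets. The following is \cite[Theorem 3.2]{CIL} with \(u_i\equiv0\) and \(\eps=1\), stated with test functions in place of jets.

\begin{theorem}\label{thm:sums}
Let \(K_0,\dots,K_k\subset\R^d\) be closed. Let \(\psi\in C^2((\R^d)^{k+1})\) attain its minimum over \(K_0\times\dots\times K_k\) at \(x=(x_0,\dots,x_k)\), and put \(M=D^2\psi(x)\). Then there are symmetric matrices \(X_0,\dots,X_k\) with
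\[
\diag(X_0,\dots,X_k)\le M+M^2
\]
and the following property. For each \(i\) there are sequences \(x_i^m\in K_i\) and \(\varphi_i^m\in C^2(\R^d)\) such that \(\varphi_i^m|_{K_i}\) has a local minimum at \(x_i^m\) and
\[
\big(x_i^m,\,D\varphi_i^m(x_i^m),\,D^2\varphi_i^m(x_i^m)\big)\to\big(x_i,\,D_{x_i}\psi(x),\,X_i\big).
\]
\end{theorem}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:main2}}\label{sec:proof}

\subsection{The key computation}
We first look at a point where a Minkowski combination of subsolutions is closest to the complement of a supersolution.

\begin{lemma}\label{lm:key}
Let \(B\) be a \(b\)-supersolution. For \(1\le i\le k\) let \(A_i\) be an \(a_i\)-subsolution and let \(\theta_i>0\), with \(\sum\theta_i=1\). Assume that \((z,x_1,\dots,x_k)\) minimises \(|z-\sum\theta_ix_i|\) over \(\spt B^c\times\spt A_1\times\dots\times\spt A_k\), and that \(w=\sum\theta_ix_i\) differs from \(z\). Then
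\[
b-\sum\theta_ia_i\le g(z)-g(w).
\]
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:sums} to \(\psi=\frac12|z-\sum\theta_ix_i|^2\), with \(x_0=z\). Translating all variables by the same vector does not change \(\psi\). Hence \(M\) annihilates every vector \((\xi,\dots,\xi)\), and
\[
X_0+X_1+\dots+X_k\le0.
\]
Put \(p=z-w\ne0\) and \(Q=D^2\Phi(p)\ge0\). We have \(D_z\psi=p\) and \(D_{x_i}\psi=-\theta_ip\) for \(i\ge1\). Apply Lemma \ref{lm:basic}(iv) to \(\varphi_0^m\) and Lemma \ref{lm:basic}(iii) to \(-\varphi_i^m/\theta_i\). In the limit \(m\to\infty\) we find
\[
\tr(QX_0)+g(z)\ge b,\qquad-\tr(QX_i)\le\theta_i\big(a_i-g(x_i)\big)\quad(i\ge1).
\]
By convexity of \(g\),
\[
b-g(z)\le\tr(QX_0)\le-\sum_{i\ge1}\tr(QX_i)\le\sum\theta_ia_i-g(w).\qedhere
\]
\end{proof}

This allows us to slide one subsolution towards the convex hull of another without leaving \(B\).

\begin{lemma}\label{lm:slide}
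Let \(A\) be an \(a\)-subsolution and \(B\) a \(b\)-supersolution, with \(A\subset B\) and \(a<b\). Let \(K\) be a \(\kappa\)-subsolution, and let \(T\in[0,1]\) satisfy \((1-T)a+T\kappa<b\). Then
\[
T^d\,|\co(K)|\le|B|.
\]
\end{lemma}

\begin{proof}
For \(t\in[0,T]\) let
\[
C_t=(1-t)\spt A+t\co(K),\qquad\delta(t)=\dist(C_t,\spt B^c).
\]
By Lemma \ref{lm:basic}(i) and (ii), the sets \(C_t\) are compact, \(\delta\) is continuous and \(\delta(0)>0\). Fix \(\eta>0\) such that \(b-(1-t)a-t\kappa\ge\eta\) on \([0,T]\).

Suppose that \(\delta(t)>0\), and take \(w\in C_t\) and \(z\in\spt B^c\) with \(|z-w|=\delta(t)\). These points lie in a ball independent of \(t\), on which \(g\) is \(L\)-Lipschitz for some \(L>0\). Write \(w\) as a convex combination
\[
w=(1-t)x+\sum_j t\alpha_jy_j,\qquad x\in\spt A,\quad y_j\in\spt K.
\]
If \(x\) and the \(y_j\) vary in \(\spt A\) and \(\spt K\), this combination stays in \(C_t\). So, after discarding zero weights, Lemma \ref{lm:key} applies and gives
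\[
\eta\le g(z)-g(w)\le L\,\delta(t).
\]
Thus \(\delta\) takes no value in \((0,\eta/L)\), and by continuity \(\delta(T)>0\). Hence \(|C_T\setminus B|=0\). Since \(C_T\) contains a translate of \(T\co(K)\), the claim follows.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:main2}}
Fix a minimiser \(E\) of \eqref{e:min} and consider the slopes
\[
s(v)=\frac{I(V)-I(v)}{V-v},\qquad0<v<V.
\]
By definition, for every \(b\in\R\) and every set \(F\) of volume \(v\in(0,V)\),
\begin{equation}\label{e:slope}
\F_b(F)-\F_b(E)\ge\big(b-s(v)\big)(V-v),
\end{equation}
with equality if \(\F(F)=I(v)\). Both theorems follow from the next statement.

\begin{prop}\label{p:conv}
Assume that for some \(v_0\in(0,V)\),
\[
s(v_0)<c:=\sup_{v_0\le v<V}s(v).
\]
Then \(c<\infty\), every \(c\)-subsolution \(K\) satisfies \(|\co(K)|\le V\), and \(E\) is convex.
\end{prop}

\begin{proof}
\emph{Step 1: Construction of \(A\) and \(B\).} Let \(a=s(v_0)\) and \(b\in(a,c)\). Choose \(B\) minimising \(\F_b\) among sets with \(v_0\le|B|\le V\). As \(b<c\), the equality case of \eqref{e:slope} gives \(\F_b(B)<\F_b(E)\). Hence \(|B|<V\), and \(B\) is a \(b\)-supersolution.

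Next choose \(A\) minimising \(\F_a\) among subsets of \(B\) with \(|A|\ge v_0\). Then
\[
\F_a(A)\le\F_a(B)=\F_b(B)+(b-a)|B|<\F_b(E)+(b-a)V=\F_a(E).
\]
Since \(a=s(v_0)\), \eqref{e:slope} rules out \(|A|=v_0\). Hence \(|A|>v_0\), and \(A\) is an \(a\)-subsolution.

\medskip
\noindent
\emph{Step 2: Sliding.} Let \(K\) be a \(\kappa\)-subsolution, where \(\kappa\le c\) is finite, and let \(T\in(0,1)\). Then \((1-T)a+T\kappa<c\), so in Step 1 we can take \(b>(1-T)a+T\kappa\). Lemma \ref{lm:slide} gives \(T^d|\co(K)|<V\). Letting \(T\to1\), we obtain \(|\co(K)|\le V\).

If \(c\) were infinite, this would apply to every Wulff shape \(W_R\), which is absurd for large \(R\). So \(c\) is finite, and by \eqref{e:slope} \(E\) is a \(c\)-subsolution. Hence \(|\co(E)|\le V=|E|\), that is, \(E=\co(E)\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let \(E\) minimise \eqref{e:minun}, with \(V=|E|>0\). Then \(E\) solves \eqref{e:min} and \(s\le0\). For small \(v_0\) we have \(I(V)\le\F(\emptyset)=0<I(v_0)\), so \(s(v_0)<0\).

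Being a \(0\)-subsolution, \(E\) is bounded. Since \(g\) is locally Lipschitz, dominated convergence shows that
\[
r\mapsto\F(rE)=r^{d-1}P_\Phi(E)+r^d\int_Eg(rx)\,dx
\]
is differentiable at its minimum point \(r=1\). Thus \(I(r^dV)\le I(V)+o(1-r)\) as \(r\uparrow1\), so Proposition \ref{p:conv} applies with \(c=0\), and \(E\) is convex.

If \(E'\) is another minimiser of positive volume, then by \eqref{e:submod} so is \(E\cup E'\). The proposition gives \(|E\cup E'|\le|E|\). Hence \(E'\subset E\), and by symmetry \(E'=E\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: The dichotomy.} Let \(\lambda=I(V)/V\). The inequality \(s(v)<\lambda\) is equivalent to \(I(v)>\lambda v\), and so it holds for all small \(v\). If it fails for some \(v\in(0,V)\), then \(E\) is a convex body by Proposition \ref{p:conv}, and we are done. We may therefore assume that
\[
\F_\lambda(F)>0=\F_\lambda(E)\qquad\text{whenever }0<|F|<V.
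\]
Then \(E\) is a \(\lambda\)-subsolution, hence bounded. It is indecomposable, because a decomposition would give \(0=\F_\lambda(E_1)+\F_\lambda(E_2)>0\). In particular the compact set \(\spt E\) is connected.

\medskip
\noindent
\emph{Step 2: There are no cavities.} Suppose that \(\spt E^c\) is the union of two disjoint non-empty closed sets. Since \(E\) is bounded and \(d\ge2\), one of them, say \(Y\), is compact, and so lies at positive distance from the other. The set \(Y\setminus E\) has positive volume, and filling it removes its boundary from \(\partial^*E\). Thus \(F=E\cup Y\) satisfies
\[
|F|>V,\qquad P_\Phi(F)<P_\Phi(E).
\]
Choose \(\sigma\in\R\) and a convex set \(C\) with
\[
\{g<\sigma\}\subset C\subset\{g\le\sigma\},\qquad|F\cap C|=V.
\]
This is possible because \(\sigma\mapsto|F\cap\{g\le\sigma\}|\) is continuous on \([\min g,\infty)\) and tends to \(|F|\). If its initial value already exceeds \(V\), we intersect \(\{g=\min g\}\) with a suitable half-space.

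Let \(E'=F\cap C\). The sets \(E'\setminus E\) and \(E\setminus E'=E\setminus C\) have the same volume, with \(g\le\sigma\) on the first and \(g\ge\sigma\) on the second. Hence \(\int_{E'}g\le\int_Eg\). By \eqref{e:cut}, \(P_\Phi(E')\le P_\Phi(F)<P_\Phi(E)\), which contradicts the minimality of \(E\).

The closed sets \(\spt E\) and \(\spt E^c\) are therefore both connected, and they cover \(\R^d\). By Lemma \ref{lm:top}, their intersection \(\partial E\) is connected.
\end{proof}

\appendix
\section{A topological lemma}\label{sec:ap}
The last step used the unicoherence of \(\R^d\). We include its classical proof.

\begin{lemma}\label{lm:top}
If \(X,Y\) are closed and connected and \(X\cup Y=\R^d\), then \(X\cap Y\) is connected.
\end{lemma}

\begin{proof}
Otherwise there is a continuous \(u:\R^d\to[0,1]\) with \(u(X\cap Y)=\{0,1\}\). The function equal to \(e^{i\pi u}\) on \(X\) and to \(e^{-i\pi u}\) on \(Y\) is continuous on \(\R^d\), so it equals \(e^{i\theta}\) for a continuous real function \(\theta\). By connectedness, \(\theta-\pi u\) is constant on \(X\) and \(\theta+\pi u\) is constant on \(Y\). Then \(u\) is constant on \(X\cap Y\), a contradiction.
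\end{proof}

\end{document}
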